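# The averaging principle for the fixed point index without linear structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ćwiszewski and Kokocki proved that the period map of a rapidly oscillating semilinear hyperbolic system has the same degree as the averaged vector field. We show that such an index formula follows from convergence of trajectories, continuity in the frequency and a condensing property, with no assumption on the form of the equation. We then prove the formula for oscillating nonlinear, possibly multivalued, dissipative operators in Hilbert space, and for oscillating linear operators in Banach space. In both cases the damping need only dominate the noncompactness of the perturbation on average. This threshold is sharp.

## 1. Known results

Consider, with period normalized to 1,

$$u'(\theta)\in\lambda\big(A(\theta)u+F(\theta,u)\big),\qquad 0<\lambda\le 1. \tag{P}$$

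In the time $t=\lambda\theta$ the coefficients oscillate with frequency $1/\lambda$. Let $\Phi_\lambda$ be the period map $u(0)\mapsto u(1)$, and let $\beta$ be the Hausdorff measure of noncompactness. Ćwiszewski and Kokocki [11, Theorem 4.4] proved that

$$\deg(I-\Phi_\lambda,U)=\operatorname{Deg}(\hat A+\hat F,U)\quad\text{for small }\lambda,$$

where $\hat A+\hat F$ is the averaged field, assumed to have no zeros on $\partial U$. Their hypotheses are as follows.

* The $A(\theta)$ are linear operators on a separable Banach space, satisfying Kato's hyperbolicity conditions and a range condition on their mean.
* They generate semigroups of norm at most $e^{-\omega s}$, with a constant $\omega>0$.
* $F$ is continuous, locally Lipschitz and of at most linear growth.
* $\beta(F([0,1]\times Q))\le k\beta(Q)$, with a constant $k<\omega$.

To my knowledge, this is still the best index formula for an oscillating hyperbolic principal part. For a time-independent principal part, related formulas are known for linear contraction semigroups [10], compact linear and nonlinear semigroups [7, 9], sectorial operators [14], and the Laplacian on $\mathbb R^N$ [12]. The averaging theorems of [6, 13] allow multivalued $F$, and [6] allows a nonlinear principal part, but there the oscillation is in $F$. For oscillating linear operators, [8] proves convergence of trajectories. The recent work of Mawhin and Novoa [16] treats quasilinear periodic problems by reduction and implicit function methods, a different question from the index of the period map.

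The proof in [11] deforms $A(\theta)$ to $-I$ and averages along the whole deformation, using linear semigroup theory throughout. Our argument does not deform the operators $A(\theta)$.

## 2. New results

Let $X$ be a nonempty closed convex subset of a real Banach space $(E,|\cdot|)$. Open sets and boundaries are relative to $X$.

For a compact interval $\Lambda$, a continuous map $H:\Lambda\times X\to X$ is *condensing* if it is bounded on bounded sets and $\beta(H(\Lambda\times Q))<\beta(Q)$ for all bounded $Q$ with $\beta(Q)>0$. This includes single maps. Iterates of condensing families are condensing, and so are straight-line homotopies between condensing maps.

We write $\operatorname{ind}$ for the fixed point index of condensing maps in $X$ [1, 17]. It has the excision and homotopy properties, and equals $\deg(I-\cdot\,,U)$ when $X=E$.

### 2.1 The general principle

**Theorem A.** *Let $P_\lambda:X\to X$, $0<\lambda\le1$, be maps and let $\phi_t$ be a semiflow on $X$. Assume:*

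* **(A1)** *The maps $(\lambda,x)\mapsto P_\lambda x$ and $(t,x)\mapsto\phi_tx$ are condensing on $[\lambda_0,1]\times X$ for every $\lambda_0\in(0,1)$.*

*Assume also that, whenever $\lambda_n\to0$, the $m_n\ge0$ are integers with $m_n\lambda_n\to t$, and $(x_n)$ is bounded:*

* **(A2)** *If $x_n\to x$, then $P_{\lambda_n}^{m_n}x_n\to\phi_tx$.*
* **(A3)** *If $t>0$ and $\beta\{x_n\}>0$, then $\beta\{P_{\lambda_n}^{m_n}x_n\}<\beta\{x_n\}$.*

*Let $U$ be bounded and open, with no equilibrium of $\phi$ on $\partial U$. Then there is $\varepsilon>0$ such that, for all $m\ge1$, $0<\lambda\le\varepsilon/m$ and $0<t\le\varepsilon$, neither $P_\lambda^m$ nor $\phi_t$ has a fixed point on $\partial U$, and*

$$\operatorname{ind}(P_\lambda^m,U)=\operatorname{ind}(\phi_t,U).$$

No generator, Lipschitz bound or first-order expansion of $P_\lambda$ is assumed.

### 2.2 Evolution equations

Now let $E$ be separable. Let $\mathcal L$ be the set of 1-periodic, locally integrable real functions. For a periodic function $g$ put $\hat g=\int_0^1g\,d\theta$. Fix $\omega,k\in\mathcal L$ with $k\ge0$. The function $\omega$ may change sign.

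**(F)** The map $F:\mathbb R\times E\to E$ is measurable and 1-periodic in $\theta$. On each bounded set, $|F(\theta,\cdot)|\le c(\theta)$ for some $c\in\mathcal L$. Near each point, $F(\theta,\cdot)$ is $\ell(\theta)$-Lipschitz for some $\ell\in\mathcal L$. For bounded $Q$,
$$\beta(F(\theta,Q))\le k(\theta)\beta(Q).$$

The principal part satisfies one of the following two hypotheses.

**(L) Linear case.** Here $X=E$, and $\lambda A(\cdot)$ is given by a linear evolution system $R_\lambda(\theta,\sigma)=R_\lambda(\theta+1,\sigma+1)$, $0\le\sigma\le\theta$. It is strongly continuous in $(\lambda,\theta,\sigma)$, and
$$\|R_\lambda(\theta,\sigma)\|\le \exp\Big(-\lambda\int_\sigma^\theta\omega\Big).$$
There is a $C_0$ semigroup $S$, with generator $\hat A$, such that $R_{\lambda_n}(\theta_n,\sigma_n)\to S(t-s)$ strongly whenever $\lambda_n\to0$, $\lambda_n\theta_n\to t$ and $\lambda_n\sigma_n\to s$. Solutions are mild solutions.

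**(N) Nonlinear case.** Here $E$ is a Hilbert space, and the $A(\theta)=A(\theta+1)\subset X\times E$ are possibly multivalued operators with three properties.

* **(N1)** $\langle y-y',x-x'\rangle\le-\omega(\theta)|x-x'|^2$ for $(x,y),(x',y')\in A(\theta)$.
* **(N2)** For all $\lambda\in(0,1]$, $x\in X$ and $f\in L^1(0,1;E)$, the problem $u'\in\lambda(A(\theta)u+f)$, $u(0)=x$, has a weak solution. As in [4], this means a uniform limit of strong ($W^{1,1}$) solutions with data $x_j\to x$ and $f_j\to f$ in $L^1$.
* **(N3)** Call $(a,y)$ a *test pair* if $y$ is periodic and locally integrable, with $y(\theta)\in A(\theta)a$ a.e. The operator $A_0=\{(a,\hat y):(a,y)\text{ a test pair}\}$ has domain dense in $X$, and $\mu-A_0$ has dense range for some $\mu>-\hat\omega$.

In case (N), solutions are weak solutions, continued period by period, and $\hat A$ is the closure of $A_0$. By (N1) and (N3), $\hat A+\hat\omega$ is m-dissipative. Condition (N3) is the nonlinear form of the range condition in [11].

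Suppose that $\hat k<\hat\omega$. In both cases $(\mu-\hat A)^{-1}:E\to X$ is $(\mu+\hat\omega)^{-1}$-Lipschitz for $\mu\ge0$. Put

$$G_\mu x=(\mu-\hat A)^{-1}(\mu x+\hat F(x)),\qquad \operatorname{Deg}(\hat A+\hat F,U)=\operatorname{ind}(G_0,U).$$

The maps $G_\mu$ are condensing (§4.1), and their fixed points are the zeros of $\hat A+\hat F$. For linear $\hat A$ this is the degree $\deg(I+\hat A^{-1}\hat F,U)$ used in [11].

**Theorem B.** *Assume (F), one of (L) and (N), and*

$$\int_0^1k(\theta)\,d\theta<\int_0^1\omega(\theta)\,d\theta .$$

*Let $U\subset X$ be bounded and open, with no zero of $\hat A+\hat F$ on $\partial U$. Let $\phi$ be the local semiflow of $v'\in\hat Av+\hat F(v)$. Then there is $\varepsilon>0$ such that, for all $m\ge1$, $0<\lambda\le\varepsilon/m$ and $0<t\le\varepsilon$, the maps $\Phi_\lambda^m$ and $\phi_t$ are defined and condensing on $\overline U$, have no fixed points on $\partial U$, and*

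$$\operatorname{ind}(\Phi_\lambda^m,U)=\operatorname{ind}(\phi_t,U)=\operatorname{Deg}(\hat A+\hat F,U).$$

*In particular, if this degree is nonzero, then (P) has a 1-periodic solution starting in $U$ for every $\lambda\le\varepsilon$.*

**Theorem B contains [11, Theorem 4.4].** The hypotheses there give (F) with constant $k$. Propositions 3.6 and 3.7 of [11] give $R_\lambda$, its bound and its continuity, and we extend it periodically. The convergence in (L) follows from [11, Lemma 4.3(i),(ii)] when $t>s$. When $t=s$ it follows from the estimate $|R_\lambda(\theta,\sigma)v-v|\le C\lambda(\theta-\sigma)\|v\|_V$ on Kato's dense subspace $V$, given by the integral identity in the proof of that lemma.

Theorem B goes further in four ways.

1. The oscillating principal part may be nonlinear and multivalued. No compactness or equicontinuity of its evolution is required.
2. The uniform inequality $k<\omega$ becomes an inequality of means, so the system may be antidamped during part of the period.
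3. The growth condition and continuity in time are removed.
4. The formula holds for all iterates up to order $\varepsilon/\lambda$.

The threshold cannot be improved.

**Theorem C.** *For any constants $k\ge\omega>0$ there is a linear equation in Hilbert space that satisfies all hypotheses of [11, Theorem 4.4] except $k<\omega$ and has the following properties. On the unit ball $U$, $\operatorname{Deg}(\hat A+\hat F,U)=1$. Along a sequence $\lambda\to0$ the map $\Phi_\lambda$ is condensing, but it has a fixed point on $\partial U$ if $k=\omega$, and index $-1$ if $k>\omega$.*

## 3. Proof of Theorem A

We use the mod $p$ theorem of Zabreiko–Krasnosel'skii [19] and Steinlein [18]; see also [15].

> Let $g:X\to X$ be continuous with relatively compact image, let $V$ be open, and let $p$ be prime. If $\Sigma=\{x\in V:g^px=x\}$ is compact and $g(\Sigma)\subset\Sigma$, then $\operatorname{ind}(g^p,V)\equiv\operatorname{ind}(g,V)\pmod p$.

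Condensing versions are also known. We derive the one we need by the standard method of fundamental sets.

**Lemma 1.** *Let $f:X\to X$ be condensing, $U$ bounded and open, and $p$ prime. Suppose every fixed point of $f^p$ in $\overline U$ has its whole $f$-orbit in $U$. Then $\operatorname{ind}(f^p,U)\equiv\operatorname{ind}(f,U)\pmod p$.*

*Proof.* The set $\Sigma=\{x\in\overline U:f^px=x\}$ is compact and $f$-invariant. It lies in the open set $V=\bigcap_{0\le i<p}f^{-i}(U)$. Fix $x_0\in X$ and put
$$T(C)=\overline{\operatorname{co}}\big(\{x_0\}\cup f(C\cap\overline U)\cup f^p(C\cap\overline U)\big).$$
Let $K$ be the union of all $C\subset X$ with $C\subset T(C)$. Since $T$ is monotone, $K=T(K)$. Thus $K$ is nonempty, closed, bounded and convex. It is compact because $f$ and $f^p$ are condensing.

Let $j\in\{1,p\}$. If $x\in\overline U$ lies on a segment from $f^jx$ to a point of $K$, then $K\cup\{x\}\subset T(K\cup\{x\})$, so $x\in K$. In particular $\Sigma\subset K$.

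Take a retraction $r:X\to K$ and put $g=r\circ f$. By induction, $g^i=f^i$ on $K\cap\overline V$ for $i\le p$. Every fixed point in $\overline V$ of $(1-s)f^j+sg^j$, $0\le s\le1$, lies in $K$. It is therefore fixed by $f^j$ and lies in $\Sigma\subset V$.

Excision and homotopy give $\operatorname{ind}(f^j,U)=\operatorname{ind}(g^j,V)$. The fixed point set of $g^p$ in $V$ is $\Sigma$, and $g=f$ there. So the mod $p$ theorem applies. ∎

*Proof of Theorem A.*

**Step 1: short periodic orbits stay in $U$.** Suppose $x_n\in\overline U$, $P_{\lambda_n}^{m_n}x_n=x_n$, $m_n\ge1$ and $m_n\lambda_n\to0$. As in [11], we iterate up to a fixed time. For $t>0$ put $l_n=m_n\lceil t/(m_n\lambda_n)\rceil$. Then $l_n\lambda_n\to t$ and $P_{\lambda_n}^{l_n}x_n=x_n$.

By (A3), a subsequence of $(x_n)$ converges to some $x\in\overline U$. By (A2), $\phi_tx=x$ for every $t>0$, so $x\in U$. By (A2) with $t=0$,
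$$\max_{0\le j\le m_n}|P_{\lambda_n}^jx_n-x|\to0$$
along this subsequence. Hence there is $\varepsilon\in(0,1]$ such that

$$m\lambda\le\varepsilon,\quad P_\lambda^mx=x\in\overline U\quad\Longrightarrow\quad P_\lambda^jx\in U\ \text{ for all }j\ge0. \tag{1}$$

By (A2) and a diagonal argument, $\phi$ is jointly continuous. Suppose $\phi_{t_n}x_n=x_n\in\partial U$ with $0<t_n\to0$. For large $n$, some multiple of $t_n$ lies in $[1/2,1]$, so $(x_n)$ is relatively compact by (A1). Any cluster point is an equilibrium on $\partial U$, which is impossible. After decreasing $\varepsilon$, the index $i=\operatorname{ind}(\phi_t,U)$ is therefore defined and constant for $0<t\le\varepsilon$.

**Step 2: independence of $\lambda$.** By (1), (A1) and homotopy invariance, for each $m$ the integer
$$i_m=\operatorname{ind}(P_\lambda^m,U)$$
does not depend on $\lambda\in(0,\varepsilon/m]$.

**Step 3: $i_N=i$ for all large $N$.** Otherwise the straight-line homotopy from $P_{\varepsilon/N}^N$ to $\phi_\varepsilon$ has a fixed point on $\partial U$ for infinitely many $N$:
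$$x_n=s_nP_{\varepsilon/N_n}^{N_n}x_n+(1-s_n)\phi_\varepsilon x_n\in\partial U,\qquad N_n\to\infty .$$
By (A1) and (A3), $\beta\{x_n\}=0$. By (A2), a cluster point is a fixed point of $\phi_\varepsilon$ on $\partial U$. This contradicts Step 1.

**Step 4: descent.** Fix $m$ and let $p$ be prime. By (1), Lemma 1 applies to $f=P_{\varepsilon/(mp)}^m$ and gives $i_m\equiv i_{mp}\pmod p$. By Step 3, the fixed integer $i_m-i$ is divisible by all large primes. Hence $i_m=i$. ∎

## 4. Proof of Theorem B

We apply Theorem A twice, with the same limit $\phi$. The first family is $\Phi_\lambda$. The second is the Euler scheme
$$G_{1/\lambda}=J_\lambda\circ(I+\lambda\hat F),\qquad J_\lambda=(I-\lambda\hat A)^{-1}.$$
Throughout, $\gamma=\hat\omega-\hat k>0$.

### 4.1 Preliminaries

We use four standard facts about bounded sets and sequences in a separable space.

* **(β1)** $\beta\{\int w_n\}\le\int\beta\{w_n\}$ if the $w_n$ are measurable and have a common integrable bound.
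* **(β2)** $\beta(Q)\le b$ if every sequence in $Q$ has a subsequence with $\beta\le b$.
* **(β3)** $\beta\{T_nx_n\}\le\limsup\|T_n\|\,\beta\{x_n\}$ if the linear operators $T_n$ converge strongly.
* **(β4)** In Hilbert space, $\limsup\langle w_n,\zeta_n\rangle\le\beta\{w_n\}\limsup|\zeta_n|$ if $\zeta_n\rightharpoonup0$. In particular, $\beta\{x_n\}=\limsup|x_n-x|$ if $x_n\rightharpoonup x$.

For the first two, take increasing finite-dimensional subspaces $E_j$ with dense union. Then $\beta(Q)=\lim_j\sup_Q\operatorname{dist}(\cdot,E_j)$ and $\beta\{x_n\}=\lim_j\limsup_n\operatorname{dist}(x_n,E_j)$. Fatou's lemma gives (β1), and choosing $x_n\in Q$ almost farthest from $E_n$ gives (β2). The last two follow from finite coverings by balls.

**The maps $G_\mu$.** By (β1) and (β2), $\beta(\hat F(Q))\le\hat k\beta(Q)$. Using also the resolvent identity, we get
$$\beta(G_\mu Q)\le\frac{\mu+\hat k}{\mu+\hat\omega}\,\beta(Q),\qquad |G_\mu x-G_\nu x|\le\frac{|\mu-\nu|}{\hat\omega}\,|x-G_\nu x| .$$
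So $G_\mu$ is a condensing homotopy on compact intervals of $\mu\ge0$. Its fixed points do not depend on $\mu$, whence

$$\operatorname{ind}(G_\mu,U)=\operatorname{Deg}(\hat A+\hat F,U)\qquad(\mu\ge0). \tag{2}$$

**Basic estimates.** Let $u,\tilde u$ solve $u'\in\lambda(A(\theta)u+f)$ with data $(x,f)$ and $(\tilde x,\tilde f)$. In both cases,

$$|u(\theta)-\tilde u(\theta)|\le e^{\lambda\int_0^\theta|\omega|}\Big(|x-\tilde x|+\lambda\int_0^\theta|f-\tilde f|\Big). \tag{3}$$

In case (N) we also have, for $\sigma\le\theta$,

$$|u-\tilde u|^2\Big|_\sigma^\theta\le2\lambda\int_\sigma^\theta\big[\langle f-\tilde f,u-\tilde u\rangle-\omega|u-\tilde u|^2\big]. \tag{4}$$

In case (N), both estimates follow from (N1) for strong solutions and pass to weak solutions. For a test pair $(a,y)$, the constant $a$ is a strong solution with forcing $-y$.

**Truncation.** Fix a test pair, or take $a=0$, $y=0$ in case (L). Let $\rho$ be the radial retraction onto the ball about $0$ of radius $r_0>\sup_U|x|+2|a|$. Replace $F$ by $F(\theta,\rho(\cdot))$. This preserves (F), since $\rho$ is Lipschitz and $\rho(Q)\subset\operatorname{co}(Q\cup\{0\})$. We now have $|F(\theta,\cdot)|\le c(\theta)$ on all of $E$.

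By (3) and Picard iteration, solutions exist globally and are unique. They satisfy
$$|u(\theta)-a|\le e^{m\lambda\|\omega\|_1}\big(|x-a|+m\lambda(\hat c+\|y\|_1)\big)\qquad(\theta\le m),$$
where $\|\cdot\|_1$ is taken over one period. For small $m\lambda$, solutions starting in $\overline U$ thus remain in the ball up to time $m$. The same holds for the averaged equation. It therefore suffices to treat the truncated $F$.

Boundedness and the local Lipschitz property give, for each compact $K$, an $\ell\in\mathcal L$ with

$$|F(\theta,x)-F(\theta,x')|\le\ell(\theta)|x-x'|\qquad(x\in E,\ x'\in K). \tag{5}$$

**Weak compactness.** Estimates of $\beta$ for nonlinear evolutions are usually obtained for equicontinuous semigroups, as in Bothe [3]. That assumption fails for wave and transport equations. We use instead the following combination of Helly's selection theorem with Opial's argument.

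**Lemma 2.** *Let $E$ be a separable Hilbert space, and let $v_n:[0,\tau]\to X$ be measurable and uniformly bounded. Suppose that for each $a$ in a dense subset of $X$ there is a continuous $g_a$ with*
$$|v_n(t)-a|^2-|v_n(s)-a|^2\le g_a(t)-g_a(s)+o(1),$$
*uniformly in $s\le t$. Then there are bounded measurable $z,d$ such that, along a subsequence,*
$$v_n(t)\rightharpoonup z(t),\qquad |v_n(t)-z(t)|\to d(t)\qquad\text{for every }t.$$
*For $t$ outside a countable set, the same limits hold with $v_n(t_n)$ in place of $v_n(t)$, for every sequence $t_n\to t$.*

*Proof.* The function $h_n(t)=|v_n(t)-a|^2-g_a(t)$ differs uniformly by $o(1)$ from the nonincreasing function $\inf_{s\le t}h_n(s)$. By Helly's theorem, along a subsequence $h_n$ converges pointwise for all $a$ in a countable dense set. At common continuity points of the limits, monotonicity shows that $t$ may be replaced by any $t_n\to t$. By density, $|v_n(t)-a|$ then converges for every $a\in X$, and at those points $|v_n(t_n)-a|$ has the same limit.

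Let $z,z'\in X$ be weak cluster points of these sequences. The common limit of $|v_n-z|^2-|v_n-z'|^2$ equals both $-|z-z'|^2$ and $|z-z'|^2$. Hence $z=z'$. Taking $a=z(t)$ gives $d(t)$. Both functions are measurable as pointwise limits in a separable space. ∎

### 4.2 Fixed frequency

**Lemma 3.** *The map $(\lambda,x)\mapsto\Phi_\lambda x$ is continuous, and for bounded $Q$,*
$$\beta\Big(\bigcup_{\lambda_0\le\lambda\le1}\Phi_\lambda Q\Big)\le e^{-\lambda_0\gamma}\beta(Q).$$

*Proof.* For fixed data $(x,f)$, the solution of $w'\in\lambda(A(\theta)w+f)$ depends continuously on $\lambda$ in $C([0,1];E)$. In case (L) this follows from strong continuity. In case (N), a strong solution $w$ for $(\lambda,f)$ is also a strong solution for $\big(\lambda',\,f+(1/\lambda'-1/\lambda)w'\big)$, so it follows from (3) and approximation. Now (3), (5) and Gronwall's lemma give the continuity of $\Phi$.

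Let $\lambda_n\to\lambda\in[\lambda_0,1]$, and let $u_n$ solve (P) with parameter $\lambda_n$ and bounded initial values $x_n$. By (β2), it suffices to prove $\beta\{u_n(1)\}\le e^{-\lambda\gamma}\beta\{x_n\}$ along a subsequence.

*Case (L).* By Duhamel's formula, (β1) and (β3), the function $b(\theta)=e^{\lambda\int_0^\theta\omega}\beta\{u_n(\theta)\}$ satisfies $b(\theta)\le b(0)+\lambda\int_0^\theta kb$. Gronwall's lemma gives the claim.

*Case (N).* By (4) applied to test pairs, Lemma 2 applies to $u_n$ and gives $z,d$. By (β4), $d(\theta)=\beta\{u_n(\theta)\}$ along the subsequence. Since $|F|\le c$, we may also assume $f_n=F(\cdot,u_n)\rightharpoonup f$ in $L^1$.

Let $w_n$ and $w$ be the solutions with data $(z(0),f)$ and parameters $\lambda_n$ and $\lambda$. Then $w_n\to w$ uniformly, and
$$q:=\lim|u_n-w_n|^2=|z-w|^2+d^2 .$$
In (4), split
$$\langle f_n-f,u_n-w_n\rangle=\langle f_n-f,z-w_n\rangle+\langle f_n-f,u_n-z\rangle .$$
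The integral of the first term tends to zero. By (β4), the upper limit of the second is at most $kd^2\le kq$. Fatou's lemma yields
$$q(\theta)-q(\sigma)\le2\lambda\int_\sigma^\theta(k-\omega)q\qquad\text{for all }\sigma\le\theta.$$
Hence $d(1)^2\le q(1)\le e^{-2\lambda\gamma}q(0)=e^{-2\lambda\gamma}d(0)^2$. ∎

The autonomous data $(\hat A,\hat F,\hat\omega,\hat k)$ also satisfy our hypotheses. In case (N) this is the existence theorem for maximal monotone operators [4, Chapter III]. Their period map with parameter $t$ is $\phi_t$. Thus (A1) holds for both families.

### 4.3 High frequency

**Lemma 4.** *Let $P_\lambda$ be $\Phi_\lambda$ or $G_{1/\lambda}$. Then (A2) holds. Moreover,*
$$\beta\{P_{\lambda_n}^{m_n}x_n\}\le e^{-\gamma t}\beta\{x_n\}$$
*whenever $\lambda_n\to0$, $m_n\lambda_n\to t$ and $(x_n)$ is bounded.*

*Proof.* For the first family let $v_n(t)=u_n(t/\lambda_n)$, where $u_n$ solves (P) with parameter $\lambda_n$ and $u_n(0)=x_n$. For the second let $v_n(t)=P_{\lambda_n}^{\lfloor t/\lambda_n\rfloor}x_n$. In both cases $v_n(m\lambda_n)=P^m_{\lambda_n}x_n$.

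The $v_n$ are uniformly bounded on bounded intervals. For the Euler scheme this follows from $|G_{1/\lambda}x-a|\le|x-a|+\lambda(\hat c+|b|)$, valid for $b\in\hat Aa$.

We separate the two time scales by periodic unfolding [5]. For $r\ge0$ and $0\le\theta<1$ put
$$r_n=r_n(r,\theta)=\lambda_n(\lfloor r/\lambda_n\rfloor+\theta),\qquad F_n(r,\theta)=F(\theta,v_n(r_n)).$$
Then $|r_n-r|\le\lambda_n$. If $|g(r)|\le\kappa(r/\lambda_n)$ with $\kappa\in\mathcal L$, then

$$\int_s^tg(r)\,dr=\int_s^t\!\!\int_0^1g(r_n)\,d\theta\,dr+O(\lambda_n\hat\kappa), \tag{6}$$

because the two integrals agree on every full cell $[j\lambda_n,(j+1)\lambda_n]$. For the Euler scheme, $v_n(r_n)=v_n(r)$, so $\int_0^1F_n\,d\theta=\hat F(v_n(r))$.

**Case (L).** For any $t_n\to t$,

$$v_n(t_n)=T_n(0,0)x_n+\int_0^t\!\!\int_0^1T_n(r,\theta)F_n(r,\theta)\,d\theta\,dr+o(1). \tag{7}$$

Here $T_n(r,\theta)=0$ if $r_n>t_n$. Otherwise, for the two families respectively,
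$$T_n(r,\theta)=R_{\lambda_n}(t_n/\lambda_n,r_n/\lambda_n)\qquad\text{or}\qquad T_n(r,\theta)=J_{\lambda_n}^{\lfloor t_n/\lambda_n\rfloor-\lfloor r/\lambda_n\rfloor}.$$
Formula (7) follows from Duhamel's formula and (6), or from the discrete Duhamel formula.

The $T_n$ are uniformly bounded. For $r<t$, and for $r=\theta=0$, they converge strongly to $S(t-r)$, with $\limsup\|T_n(r,\theta)\|\le e^{-\hat\omega(t-r)}$. This follows from (L) for the first family and from the exponential formula for the second.

Define the finite nondecreasing function
$$\psi(t)=\sup\big\{e^{\hat\omega s}\beta\{v_n(s_n)\}:\ s_n\to s\le t\big\}.$$
By (7), (β1) and (β3), $\psi(t)\le\beta\{x_n\}+\hat k\int_0^t\psi$. Gronwall's lemma gives the asserted estimate.

If $x_n\to x$, put $v(t)=\phi_tx$ and
$$\delta(t)=\sup\big\{\limsup|v_n(s_n)-v(s)|:\ s_n\to s\le t\big\}.$$
Subtract from (7) the identity $v(t)=S(t)x+\int_0^t\!\int_0^1S(t-r)F(\theta,v(r))\,d\theta\,dr$. By (5) with $K=v([0,\tau])$ and Fatou's lemma, $\delta(t)\le\hat\ell\int_0^t\delta$ on any interval $[0,\tau]$. So $\delta=0$, which gives (A2).

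**Case (N).** We work on an interval $[0,\tau]$ with $\tau$ larger than the time in question. By (β2) and uniqueness of the limit, we may pass to subsequences.

*Step 1: a limit inequality.* For each test pair $(a,y)$, uniformly in $s\le t$,

$$|v_n-a|^2\Big|_s^t\le2\int_s^t\!\!\int_0^1\big[\langle y(\theta)+F_n,V_n-a\rangle-\omega(\theta)|V_n-a|^2\big]\,d\theta\,dr+O(\lambda_n). \tag{8}$$

For the first family, $V_n=v_n(r_n)$, and (8) follows from (4) and (6). For the second, $V_n=v_n(r+\lambda_n)$. Indeed, successive iterates $\xi,\xi^+$ satisfy $(\xi^+-\xi)/\lambda_n-\hat F(\xi)\in\hat A\xi^+$, so
$$|\xi^+-a|^2-|\xi-a|^2\le2\langle\xi^+-\xi,\xi^+-a\rangle\le2\lambda_n\big[\langle\hat y+\hat F(\xi),\xi^+-a\rangle-\hat\omega|\xi^+-a|^2\big].$$
Summation gives (8). In particular,

$$|v_n(t)-a|^2\le|v_n(s)-a|^2+C_a(t-s)+O(\lambda_n). \tag{9}$$

Lemma 2 gives $z$ and $d$, with $d(0)\le\beta\{x_n\}$. For almost every $r$ and every $\theta$,
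$$V_n\rightharpoonup z(r),\qquad|V_n-z(r)|\to d(r),\qquad\beta\{F_n(r,\theta)\}\le k(\theta)d(r).$$
We may assume that $\int_0^1F_n\,d\theta\rightharpoonup f$ in $L^2(0,\tau;E)$, with $|f|\le\hat c$.

Put $q_a=\lim|v_n-a|^2=|z-a|^2+d^2$. In the scalar product in (8), write $V_n-a=(z-a)+(V_n-z)$. By (β4),
$$\limsup\,\langle y+F_n,V_n-z\rangle\le k(\theta)d^2\le k(\theta)q_a.$$
Fatou's lemma gives, with $b=\hat y$,

$$q_a(t)-q_a(s)\le2\int_s^t\big[\langle b+f,z-a\rangle-\gamma q_a\big]\,dr\qquad(s\le t). \tag{10}$$

By closure, (10) holds for every $(a,b)\in\hat A$.

*Step 2: comparison with a solution.* We adapt Bénilan's uniqueness argument [2], keeping track of the defect $d$. Let $g\in C^1([0,\tau];E)$ and $w(0)\in D(\hat A)$. By [4, Chapter III], the solution of $w'\in\hat Aw+g$ is strong and Lipschitz. Put $q(t)=q_{w(t)}(t)$.

Apply (10) with $(a,b)=(w(\xi),w'(\xi)-g(\xi))$, at some $\xi\in(s,t)$ where the equation holds. Since $w$ is Lipschitz, this gives $q(t)-q(s)\le C(t-s)$. Hence $q$ is differentiable a.e., and $q(t)-q(s)\le\int_s^tq'$. Moreover,
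$$q(t)-q(s)=\big[q_{w(s)}(t)-q_{w(s)}(s)\big]-\big\langle w(t)-w(s),\,2z(t)-w(t)-w(s)\big\rangle .$$

Let $s$ be a Lebesgue point of $f,z,d$ at which $q'$ exists and $w'(s)-g(s)\in\hat Aw(s)$. Estimate the bracket by (10), divide by $t-s$, and let $t\downarrow s$ along a sequence with $z(t)\to z(s)$. Such a sequence exists at a Lebesgue point. The terms containing $w'(s)$ cancel, leaving
$$q'\le2\langle f-g,z-w\rangle-2\gamma q\quad\text{a.e.}$$
Therefore
$$q(t)\le e^{-2\gamma t}q(0)+2\|z-w\|_\infty\|f-g\|_{L^1}.$$

Let $w(0)\to z(0)$ and $g\to f$ in $L^1$. Then $w$ converges uniformly to the weak solution $v$ of $v'\in\hat Av+f$, $v(0)=z(0)$. We obtain
$$\lim_n|v_n(t)-v(t)|\le e^{-\gamma t}d(0)\qquad\text{for every }t.$$

*Step 3: moving times.* Let $t_n\to t$. For $s<t$, or for $s=t=0$, and for $a\in D(A_0)$, inequality (9) gives
$$\limsup|v_n(t_n)-a|^2\le\big(e^{-\gamma s}d(0)+|v(s)-a|\big)^2+C_a(t-s).$$
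Let $s\to t$ and then $a\to v(t)$. This yields
$$\limsup|v_n(t_n)-v(t)|\le e^{-\gamma t}d(0),$$
which proves the estimate for $\beta$.

If $x_n\to x$, then $d(0)=0$, so $v_n(r_n)\to v(r)$. By dominated convergence, $f=\hat F(v)$. Hence $v(t)=\phi_tx$, and (A2) follows. ∎

### 4.4 Conclusion

An equilibrium of $\phi$ is a zero of $\hat A+\hat F$. In case (L) this follows by differentiating Duhamel's formula at $t=0$. In case (N) it follows from the autonomous form of (4) and the maximality of $\hat A+\hat\omega$. So $\partial U$ contains no equilibrium.

By §4.1 and Lemmas 3 and 4, Theorem A applies to both families. Together with (2), it gives
$$\operatorname{ind}(\Phi_\lambda^m,U)=\operatorname{ind}(\phi_t,U)=\operatorname{ind}(G_{1/\lambda},U)=\operatorname{Deg}(\hat A+\hat F,U)$$
for small $m\lambda$ and $t$. ∎

## 5. Proof of Theorem C

The mechanism is parametric resonance in a mode of frequency of order $1/\lambda$. Regard $E=\ell^2(\mathbb N;\mathbb C)$ as a real Hilbert space, write $z^*$ for the complex conjugate, and put
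$$(Az)_n=(-\omega+2ikn)z_n,\qquad F(\theta,z)=ke^{4\pi i\theta}z^* .$$
The constant operator $A$ satisfies the hypotheses of [11] with $V=D(A)$. Also $\beta(F([0,1]\times Q))\le k\beta(Q)$. Since $\hat F=0$, the averaged degree is 1.

Take $\lambda=\pi/(kN)$ with $N$ a large integer, and substitute $z=e^{2\pi i\theta}w$. This does not change the period map. The equation becomes
$$w_n'=(-\lambda\omega+L_n)w_n,\qquad L_n\zeta=\lambda k\big(2i(n-N)\zeta+\zeta^*\big).$$
Thus $\Phi_\lambda=e^{-\lambda\omega}\bigoplus_ne^{L_n}$. A direct computation gives
$$L_n^2=\lambda^2k^2\big(1-4(n-N)^2\big)I.$$

For $n\ne N$ write $L_n^2=-\nu_n^2I$ with $\nu_n>0$. Then $e^{L_n}=\cos\nu_n+\nu_n^{-1}(\sin\nu_n)L_n$, so $\|e^{L_n}-e^{i\nu_n}\|\to0$ as $n\to\infty$. Hence $\Phi_\lambda$ is a compact perturbation of $e^{-\lambda\omega}$ times an isometry, and it is condensing.

The blocks with $n\ne N$ have eigenvalues of modulus $e^{-\lambda\omega}<1$. Block $N$ has eigenvalues $e^{\lambda(k-\omega)}$ and $e^{-\lambda(k+\omega)}$.

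If $k=\omega$, there is a line of fixed points, and it meets $\partial U$. If $k>\omega$, multiply the blocks with $n\ne N$ by $s\in[0,1]$. This condensing homotopy has no nonzero fixed point, so
$$\operatorname{ind}(\Phi_\lambda,U)=\operatorname{sign}\big[(1-e^{\lambda(k-\omega)})(1-e^{-\lambda(k+\omega)})\big]=-1.\qquad∎$$

## 6. Two hyperbolic examples

### Nonlinear oscillating damping

On a bounded domain $\Omega\subset\mathbb R^3$, with Dirichlet conditions, consider
$$w_{tt}+g(t/\lambda,w_t)=\Delta w+h(t/\lambda,x,w).$$
Let $g$ and $h$ be continuous (for $x\in\overline\Omega$) and 1-periodic in the first variable. Assume $g(\theta,0)=0$ and
$$0<c_0\le\frac{g(\theta,s)-g(\theta,s')}{s-s'}\le c_1,\qquad|h(\theta,x,s)-h(\theta,x,s')|\le C(1+|s|+|s'|)^\alpha|s-s'|,$$
with $0\le\alpha<2$. The ratio $c_1/c_0$ is arbitrary, so the damping need not be close to a linear one.

On $E=H_0^1\times L^2$ put $A(\theta)(w,v)=(v,\Delta w-g(\theta,v))$ and $F(\theta,(w,v))=(0,h(\theta,\cdot,w))$. The compact Sobolev embedding gives (F) with $k=0$.

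Use the squared norm $\|\nabla w\|^2+\|v\|^2+2\eta(w,v)$. For a difference $(w,v)$ of two states, the left side of (N1) is at most
$$-(c_0-\eta)\|v\|^2-\eta\|\nabla w\|^2+\eta c_1\|v\|\|w\| .$$
For small $\eta>0$ this gives (N1) with a constant $\omega>0$.

Write $A(\theta)=B+D(\theta,\cdot)$, with $B$ the wave generator and $D$ Lipschitz. A mild solution $u$ with forcing $f$ is a uniform limit of classical solutions of $u_j'=\lambda(Bu_j+g_j)$, where $g_j\to D(\cdot,u)+f$ in $L^1$. Taking $f_j=g_j-D(\cdot,u_j)$ gives (N2). The operator $A_0(w,v)=(v,\Delta w-\hat g(v))$ is densely defined and onto, which gives (N3).

Here $G_0(w,v)=((-\Delta)^{-1}\hat h(\cdot,w),0)$. Let $W\subset H_0^1$ be bounded and open, with no solution of $-\Delta w=\hat h(x,w)$ on $\partial W$. For small $\lambda$, Theorem B gives
$$\operatorname{ind}\big(\Phi_\lambda,\,W\times B_{L^2}(0,1)\big)=\deg_{LS}\big(I-(-\Delta)^{-1}\hat h,\,W\big).$$
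Thus every isolated solution of the averaged elliptic problem with nonzero index, degenerate or not, gives rise to $\lambda$-periodic solutions for all small $\lambda$.

### An oscillating exponent

On $L^2(\mathbb R/\mathbb Z)$, with domain $C^1$, let
$$A(\theta)u=-b(\theta)u_x-|u|^{\alpha(\theta)}u-\omega(\theta)u,$$
where $b,\alpha,\omega$ are continuous and periodic, and $\alpha>0$. The nonlinear term does not map $L^2$ into itself, so it cannot be moved into $F$.

Condition (N1) is immediate. Characteristics give global $C^1$ solutions for smooth data, and (3) then gives (N2).

For (N3), take $\mu=1-\hat\omega$. For smooth $h$, the equation
$$u+\hat b\,u_x+\int_0^1|u|^{\alpha(\theta)}u\,d\theta=h$$
has a periodic $C^1$ solution. If $\hat b=0$, invert pointwise. If $\hat b\ne0$, the period map of this scalar equation, taken in the direction of the sign of $\hat b$, is a contraction.

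Theorem B therefore applies to every $F$ satisfying (F) with $\hat k<\hat\omega$.

## References

1. R. R. Akhmerov, M. I. Kamenskii, A. S. Potapov, A. E. Rodkina, B. N. Sadovskii, *Measures of Noncompactness and Condensing Operators*, Birkhäuser, 1992.
2. Ph. Bénilan, *Équations d'évolution dans un espace de Banach quelconque et applications*, thesis, Orsay, 1972.
3. D. Bothe, Multivalued perturbations of m-accretive differential inclusions, *Israel J. Math.* 108 (1998).
4. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
5. D. Cioranescu, A. Damlamian, G. Griso, Periodic unfolding and homogenization, *C. R. Math.* 335 (2002).
6. J.-F. Couchouron, M. Kamenski, An abstract topological point of view and a general averaging principle in the theory of differential inclusions, *Nonlinear Anal.* 42 (2000).
7. A. Ćwiszewski, Degree theory for perturbations of m-accretive operators generating compact semigroups with constraints, *J. Evol. Equ.* 7 (2007).
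8. A. Ćwiszewski, Averaging principle and hyperbolic evolution equations, arXiv:1110.0385.
9. A. Ćwiszewski, Periodic and stationary solutions of nonlinear evolution equations – translation along trajectories method, arXiv:1309.6295.
10. A. Ćwiszewski, P. Kokocki, Krasnosel'skii type formula and translation along trajectories method for evolution equations, *Discrete Contin. Dyn. Syst.* 22 (2008), 605–628.
11. A. Ćwiszewski, P. Kokocki, Periodic solutions for nonlinear hyperbolic evolution systems, *J. Evol. Equ.* 10 (2010), 677–710; arXiv:1505.00150.
12. A. Ćwiszewski, R. Łukasiak, Forced periodic solutions for nonresonant parabolic equations on $\mathbb R^N$, arXiv:1404.0256.
13. M. Kamenskii, V. Obukhovskii, P. Zecca, *Condensing Multivalued Maps and Semilinear Differential Inclusions in Banach Spaces*, de Gruyter, 2001.
14. P. Kokocki, Krasnosel'skii type formula and translation along trajectories method on the scale of fractional spaces, arXiv:1404.3431.
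15. J. Mallet-Paret, R. D. Nussbaum, Asymptotic fixed point theory and the beer barrel theorem, *J. Fixed Point Theory Appl.* 4 (2008).
16. J. Mawhin, J. Novoa, An abstract averaging method for quasilinear equations, arXiv:2610.02155; An averaging method for periodic solutions of quasilinear equations in Banach spaces, arXiv:2610.02156.
17. R. D. Nussbaum, The fixed point index for local condensing maps, *Ann. Mat. Pura Appl.* 89 (1971).
18. H. Steinlein, Ein Satz über den Leray–Schauderschen Abbildungsgrad, *Math. Z.* 126 (1972).
19. P. P. Zabreiko, M. A. Krasnosel'skii, Iterations of operators and fixed points, *Dokl. Akad. Nauk SSSR* 196 (1971).
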